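\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\title{The list Chen--Lih--Wu conjecture holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is equitably $k$-choosable if, from any lists of size $k$, it can be properly colored so that no color is used more than $\lceil n/k\rceil$ times. In 2003, Kostochka, Pelsmajer, and West conjectured that, for $k\ge3$, every connected graph of maximum degree at most $k$ is equitably $k$-choosable, except for $K_{k+1}$ and, when $k$ is odd, $K_{k,k}$. The case of identical lists is the Chen--Lih--Wu conjecture, recently proved by Choi and Sieniawski. We prove the list conjecture up to an additive error of $O(1+\log r)$, where $r=\min\{k,\lceil n/k\rceil\}$. Thus it holds asymptotically as $n/k\to\infty$, uniformly in $k$ and with no sparsity assumption. Moreover, the conjectured bound is met exactly after uncoloring $O(k)$ vertices. Both results follow from an equitable form of the degree-choosability theorem, which applies to every colorable list assignment with $|L(v)|\ge\max\{\deg(v),k\}$ for all $v$.
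\end{abstract}

\section{Introduction}

A proper $k$-coloring of a graph is \emph{equitable} if the sizes of its $k$ color classes differ by at most one. Hajnal and Szemer\'edi \cite{HS} showed that $G$ has such a coloring whenever $k>\Delta(G)$, and Kierstead and Kostochka \cite{KK08} found a short proof. Chen, Lih, and Wu \cite{CLW} conjectured the corresponding strengthening of Brooks' theorem: for $k\ge3$, a connected graph with $\Delta(G)\le k$ has an equitable $k$-coloring unless it is $K_{k+1}$, or $k$ is odd and it is $K_{k,k}$.

Much of the work on that conjecture concerned sparse graphs. For instance, Kostochka, Lin, and Xiang \cite{KLX} settled it for planar graphs when $k\ge8$. Liu and Zhang \cite{LZ} settled it for graphs whose edge density is small compared with $k$, including $d$-degenerate graphs with $k\ge6.21d$. Very recently, Choi and Sieniawski \cite{CS} proved it in full.

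The problem has a list version. A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors, and it is a \emph{$k$-list assignment} if all these sets have size $k$. An \emph{$L$-coloring} is a proper coloring in which every vertex gets a color from its list. An $n$-vertex graph is \emph{equitably $k$-choosable} if, for every $k$-list assignment $L$, it has an $L$-coloring that uses each color at most $\lceil n/k\rceil$ times. Kostochka, Pelsmajer, and West \cite{KPW} introduced this notion. They conjectured that every graph $G$ is equitably $k$-choosable for $k>\Delta(G)$, and they also posed the following.

\begin{conjecture}[List Chen--Lih--Wu Conjecture \cite{KPW}]\label{conj}
Let $k\ge3$ and let $G$ be a connected graph with $\Delta(G)\le k$. Then $G$ is equitably $k$-choosable unless $G=K_{k+1}$, or $k$ is odd and $G=K_{k,k}$.
\end{conjecture}

Conjecture \ref{conj} was verified in \cite{KPW} for graphs on at most $2k$ vertices, for connected interval graphs, and for $2$-degenerate graphs when $k\ge5$. Kierstead, Kostochka, and Xiang \cite{KKX} proved it for planar graphs when $k\ge9$. For general graphs and longer lists, Kierstead and Kostochka \cite{KK13} showed that graphs of maximum degree $\Delta$ are equitably $(\Delta+1)$-choosable if $\Delta\le7$, and equitably $(\Delta+2)$-choosable if $n\ge\Delta^3$. The proof in \cite{CS} recolors a union of color classes by induction on the number of colors. This step relies on all vertices having the same list.

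Our main result is that Conjecture \ref{conj} holds for all graphs and all $k$, up to a logarithmic additive error.

\begin{thm}\label{thm-main}
Let $k\ge3$, and let $G$ be a graph on $n\ge1$ vertices with $\Delta(G)\le k$ that does not contain $K_{k+1}$. Put $r=\min\{k,\lceil n/k\rceil\}$. For every $k$-list assignment $L$, there is an $L$-coloring of $G$ that uses each color at most
\[
\frac nk+126\ln r+990
\]
times. Moreover, one can uncolor at most $139k$ vertices of this coloring so that each color is used at most $\lceil n/k\rceil$ times.
\end{thm}

The error is small compared with $n/k$ as soon as $n/k$ is large, however large $k$ may be. This gives the asymptotic form of the conjecture.

\begin{cor}\label{cor-asym}
For every $\varepsilon>0$ there is a constant $s_0$ such that the following holds for all $k\ge3$ and $n\ge s_0k$. If $G$ is a $K_{k+1}$-free graph on $n$ vertices with $\Delta(G)\le k$, and $L$ is a $k$-list assignment, then $G$ has an $L$-coloring that uses each color at most $(1+\varepsilon)n/k$ times.
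\end{cor}

We do not prove Conjecture \ref{conj} exactly. On the other hand, our bound holds in a wider setting than the conjecture (Theorem \ref{thm-general}). The maximum degree may be arbitrary, provided that $|L(v)|\ge\max\{\deg(v),k\}$ for every $v$ and some $L$-coloring exists.

The proof examines a most balanced $L$-coloring. Improving a coloring by local moves is a standard approach; see, for example, \cite{BC,KK13}. We use the digraph of movable vertices from \cite{KK08}, which also underlies \cite{KLX,LZ}. Our basic move is a Kempe exchange, which replaces some vertices of a small class by a larger independent set. Exchanges of several vertices at once are also central in \cite{CS}. In place of induction on the number of colors, we use a weighted count of the components spanned by one large class and one small class. It shows that the number of classes above a given size decays geometrically. We do not use the Hajnal--Szemer\'edi theorem or the theorem of \cite{CS}.

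\section{Preliminaries}

All graphs are finite and simple. A \emph{Gallai tree} is a connected graph whose blocks are complete graphs or odd cycles. The only outside result we need is the degree-choosability theorem.

\begin{lem}[Borodin \cite{Bor}; Erd\H os, Rubin, and Taylor \cite{ERT}]\label{lem-ert}
Let $G$ be connected, with $|L(v)|\ge\deg(v)$ for all $v$. If $G$ is not a Gallai tree, or if $|L(v)|>\deg(v)$ for some $v$, then $G$ has an $L$-coloring.
\end{lem}

Fix an $n$-vertex graph $G$ and a list assignment $L$. By a \emph{color} we mean an element of some list. Given an $L$-coloring $\varphi$, write $V_\alpha$ for the possibly empty class of color $\alpha$, and call $|V_\alpha|$ the \emph{size} of $\alpha$. Let $d_\alpha(v)$ be the number of neighbors of $v$ in $V_\alpha$. A vertex $v$ is \emph{movable} to a color $\gamma\ne\varphi(v)$ if $\gamma\in L(v)$ and $d_\gamma(v)=0$.

Let $t\ge2$. A \emph{$t$-path} is a sequence $\gamma_0,\dots,\gamma_l$ of distinct colors, with $l\ge1$, such that
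\begin{itemize}
\item $\gamma_0,\dots,\gamma_{l-1}$ have size $t$ and $\gamma_l$ has size $t-1$;
\item for each $i<l$, some vertex $v_i\in V_{\gamma_i}$ is movable to $\gamma_{i+1}$.
\end{itemize}
A color is \emph{$t$-accessible} if it begins a $t$-path. To \emph{shift along} the path is to recolor each $v_i$ with $\gamma_{i+1}$. This yields an $L$-coloring in which $\gamma_0$ has lost $v_0$, the size of $\gamma_l$ has grown by one, and all other sizes are unchanged.

Let $f_\varphi(t)$ be the number of colors of size at least $t$, and let $a_\varphi(t)$ be the number of $t$-accessible colors. Fix an even integer $T\ge n$. The \emph{profile} of $\varphi$ is the concatenation of the triples
\[
\big(f_\varphi(t),\ f_\varphi(t-1),\ -a_\varphi(t)\big)\qquad\text{for }t=T,\,T-2,\,\dots,\,2,
\]
in this order. An $L$-coloring is \emph{optimal} if its profile is lexicographically least.

\begin{lem}\label{lem-opt}
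Let $\varphi$ be an optimal $L$-coloring, let $\psi$ be any $L$-coloring, and let $1\le p\le n$. Suppose that every color whose classes under $\varphi$ and $\psi$ differ has size at most $p$ under both. Then none of the following holds:
\begin{enumerate}
\item[\rm(i)] $f_\psi(p)<f_\varphi(p)$;
\item[\rm(ii)] $p$ is even, $f_\psi(p)=f_\varphi(p)$, and $f_\psi(p-1)<f_\varphi(p-1)$;
\item[\rm(iii)] $p$ is even, $f_\psi(p)=f_\varphi(p)$, $f_\psi(p-1)=f_\varphi(p-1)$, and $a_\psi(p)>a_\varphi(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of a profile that precede $f(p)$ have the form $f(t)$ with $t>p$, or $-a(t)$ with $t-1>p$. They depend only on the classes of size greater than $p$, so they agree for $\varphi$ and $\psi$. In each of the three cases, $\psi$ would therefore have a smaller profile than $\varphi$.
\end{proof}

\begin{lem}\label{lem-spread}
Let $J_1,\dots,J_l$ be nonempty finite sets with $\sum_i1/|J_i|<8$. Then one can choose an element from each $J_i$ so that no element is chosen more than $8$ times.
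\end{lem}

\begin{proof}
Order the sets by nondecreasing size. Then $i/|J_i|\le\sum_{i'\le i}1/|J_{i'}|<8$. Make the choices in this order. When we reach $J_i$, fewer than $8|J_i|$ choices have been made, so some element of $J_i$ has been chosen at most $7$ times.
\end{proof}

We will prove the following statement, which is stronger than Theorem \ref{thm-main}.

\begin{thm}\label{thm-general}
Let $k$ and $n$ be positive integers, and put $r=\min\{k,\lceil n/k\rceil\}$. Let $G$ be an $n$-vertex graph, and let $L$ be a list assignment with
\[
|L(v)|\ge\max\{\deg(v),k\}\qquad\text{for all }v\in V(G).
\]
If $G$ has an $L$-coloring, then it has an $L$-coloring in which
\begin{enumerate}
\item[\rm(a)] for each integer $i\ge0$, fewer than $(10/11)^ik$ colors have size at least $n/k+7+12i$;
\item[\rm(b)] every color has size at most $n/k+126\ln r+990$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main} from Theorem \ref{thm-general}]
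For $k\ge3$, the only $k$-regular Gallai tree is $K_{k+1}$. Hence every component of $G$ has an $L$-coloring by Lemma \ref{lem-ert}, and Theorem \ref{thm-general} applies. Part (b) is the first assertion. Fewer than $k$ colors have size greater than $n/k$, so part (a) gives
\begin{align*}
\sum_\alpha\max\Big\{|V_\alpha|-\frac nk,\,0\Big\}
&=\int_0^\infty\Big|\Big\{\alpha:|V_\alpha|>\frac nk+x\Big\}\Big|\,dx\\
&\le7k+12k\sum_{i\ge0}\Big(\frac{10}{11}\Big)^i=139k.
\end{align*}
This implies the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm-general}}

Let $\varphi$ be an optimal $L$-coloring, and write $f=f_\varphi$. Unless stated otherwise, all notation refers to $\varphi$. The theorem will follow quickly from the next proposition.

\begin{prop}\label{prop}
Let $t\ge n/k+16$ be an even integer with $f(t+1)\ge1$. Then
\[
f(t-11)>\frac{11}{10}\,f(t+1)\qquad\text{and}\qquad f(t-11)\ge\frac kt .
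\]
\end{prop}

Fix such a $t$, and divide the colors into three sets.
\begin{itemize}
\item $\cB$ consists of the colors of size at least $t$ that are not $t$-accessible.
\item $\cC$ consists of the $t$-accessible colors and the colors with size in $\{t-11,\dots,t-1\}$.
\item $\cS$ consists of the colors of size at most $t-12$.
\end{itemize}
Every $t$-path lies entirely in $\cC$. Put $b=|\cB|$, $c=|\cC|$, and $g=b+c=f(t-11)$. Let $B$ and $S$ be the sets of vertices with colors in $\cB$ and in $\cS$, respectively. We have
\begin{equation}\label{eq-basic}
b\ge f(t+1)\ge1,\qquad |S|\le n-g(t-11),\qquad g<k,
\end{equation}
where the last inequality holds because $t-11>n/k$.

For $z\in S$, let $F(z)$ be the set of colors in $\cC\cup\cS$ to which $z$ is movable. Put $j(z)=|F(z)\cap\cS|$ and $\lambda(z)=|\cB\setminus L(z)|$. We call $z$
\begin{itemize}
\item \emph{rigid} if $F(z)=\emptyset$;
\item \emph{semirigid} if $\emptyset\ne F(z)\subseteq\cC$;
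\item \emph{loose} if $j(z)\ge1$.
\end{itemize}
The vertex $z$ has a neighbor of each color in $L(z)\setminus(\cB\cup F(z)\cup\{\varphi(z)\})$, and these neighbors lie outside $B$. Since $\deg(z)\le|L(z)|$, it follows that
\begin{equation}\label{eq-deg}
\sum_{\beta\in\cB}d_\beta(z)\le b-\lambda(z)+1+|F(z)|.
\end{equation}

For $\beta\in\cB$ and $z\in S$, we define a \emph{weight} $w_\beta(z)$. Write $d=d_\beta(z)$. If $z$ is rigid, let
\[
w_\beta(z)=\begin{cases}
d-1&\text{if $\beta\in L(z)$ and $d\ge2$},\\
1&\text{if $\beta\notin L(z)$ and $d=0$},\\
d&\text{otherwise.}
\end{cases}
\]
If $z$ is not rigid, let $w_\beta(z)=\frac1{10}+w'_\beta(z)$, where
\[
w'_\beta(z)=\begin{cases}
d/(4j(z))&\text{if $z$ is loose},\\
3d/4&\text{if $z$ is semirigid and $\beta\in L(z)$},\\
(3d+1)/4&\text{if $z$ is semirigid and $\beta\notin L(z)$}.
\end{cases}
\]

\begin{claim}\label{cl-weight}
Every rigid vertex $z$ satisfies $\sum_{\beta\in\cB}w_\beta(z)\le b$. If $c\le b/10$, then the same holds for every $z\in S$.
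\end{claim}

\begin{proof}
Write $\lambda=\lambda(z)$, $D=\sum_{\beta\in\cB} d_\beta(z)$, and $W=\sum_{\beta\in\cB} w_\beta(z)$. Suppose first that $z$ is rigid. Then $D\le b-\lambda+1$ by \eqref{eq-deg}, and
\[
W=D+|\{\beta\in\cB\setminus L(z):d_\beta(z)=0\}|-|\{\beta\in\cB\cap L(z):d_\beta(z)\ge2\}|.
\]
Thus $W>b$ would require that $D=b-\lambda+1$, that $d_\beta(z)=0$ for all $\beta\in\cB\setminus L(z)$, and that $d_\beta(z)\le1$ for all $\beta\in\cB\cap L(z)$. The last two conditions give $D\le b-\lambda$, a contradiction.

Now assume $c\le b/10$. If $z$ is loose, then \eqref{eq-deg} gives
\[
D\le b+1+c+j(z)\le(b+c+2)\,j(z)\le3.1\,b\,j(z),
\]
so $W\le0.1b+0.775b<b$. If $z$ is semirigid, then $c\ge1$, and \eqref{eq-deg} gives $D\le b-\lambda+2c\le1.2b-\lambda$. Hence $W\le0.1b+\frac34(1.2b-\lambda)+\frac14\lambda\le b$.
\end{proof}

For Claims \ref{cl-def}--\ref{cl-pair}, fix $\beta\in\cB$ and $\alpha\in\cS$. Put
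\[
p=|V_\beta|\ge t\qquad\text{and}\qquad\delta=p-|V_\alpha|\ge12.
\]
Let $R$ be the set of rigid vertices in $V_\alpha$, let $m=|V_\alpha\setminus R|$, and let $H=G[V_\beta\cup R]$. For a component $K$ of $H$, put $Y_K=V(K)\cap V_\beta$ and $Z_K=V(K)\cap R$, and define
\[
x(K)=|Y_K|-|Z_K|,\qquad w(K)=\sum_{z\in Z_K}w_\beta(z),\qquad N(K)=|\{y\in Y_K:\alpha\in L(y)\}|.
\]
Call $K$ \emph{deficient} if $N(K)>w(K)$. The weights were chosen so that the two colors can be interchanged on every deficient component.

\begin{claim}\label{cl-def}
If $K$ is deficient, then $N(K)=w(K)+1$ and $x(K)\ge1$. Moreover, $\alpha\in L(y)$ for all $y\in Y_K$, and $\beta\in L(z)$ for all $z\in Z_K$.
\end{claim}

\begin{proof}
For $z\in R$, the weight $w_\beta(z)$ is an integer and is at least $d_\beta(z)-1$. Equality holds only if $\beta\in L(z)$ and $d_\beta(z)\ge2$. Since $K$ is connected,
\[
w(K)\ge|E(K)|-|Z_K|\ge|Y_K|-1\ge N(K)-1.
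\]
For a deficient component, equality holds throughout. This gives $N(K)=w(K)+1$ and both statements about lists. It also gives $w_\beta(z)\ge1$ for all $z\in Z_K$, so $|Z_K|\le w(K)=|Y_K|-1$.
\end{proof}

A vertex $z\in R$ is \emph{spare} if it is movable to $\beta$. Each spare vertex is a component of $H$ by itself. Let $q$ be the number of spare vertices.

A \emph{guard} of a component $K$ is a vertex of $V_\alpha\setminus R$ with a neighbor in $Y_K$. Let $\mu(K)$ be the sum of $1/j(z)$ over the loose guards $z$ of $K$. A deficient component $K$ is
\begin{itemize}
\item \emph{heavy} if $x(K)\ge\delta-1+q$;
\item \emph{critical} if it is not heavy and $\mu(K)<4$.
\end{itemize}
If a critical component has exactly one semirigid guard $z$, we say that $z$ \emph{owns} it.

\begin{claim}\label{cl-crit}
The following statements hold.
\begin{enumerate}
\item[\rm(a)] Every critical component has a semirigid guard.
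\item[\rm(b)] A vertex owns at most one component, and every owned component $K$ has $x(K)=1$.
\item[\rm(c)] If $z$ owns a component, then $d_\beta(z)\ge2$ or $\beta\notin L(z)$.
\end{enumerate}
\end{claim}

\begin{proof}
All three parts use the same operation. Choose one or two critical components, and choose $i\le q$ spare vertices. An \emph{exchange} consists of the following steps.
\begin{enumerate}
\item[(1)] Uncolor the semirigid guards of the chosen components.
\item[(2)] Recolor each loose guard $z$ of these components with a color in $F(z)\cap\cS$, so that no color receives more than $8$ vertices. This is possible by Lemma \ref{lem-spread}.
\item[(3)] For each chosen component $K$, give $Y_K$ the color $\alpha$ and $Z_K$ the color $\beta$. Give the chosen spare vertices the color $\beta$.
\end{enumerate}
The result respects the lists, by Claim \ref{cl-def}. It is also proper. Indeed, the loose guards are pairwise nonadjacent, all neighbors of $Z_K$ in $V_\beta$ lie in $Y_K$, and each neighbor of $Y_K$ in $V_\alpha$ is a guard or lies in $Z_K$.

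Let $\sigma=\sum_Kx(K)-i$, where the sum is over the chosen components. After the exchange, $\beta$ has size $p-\sigma$, and $\alpha$ has size at most $p-\delta+\sigma$. Every other altered color belongs to $\cS$ and has size at most $t-4$. In particular, the classes of the colors in $\cC$ are untouched. Since a critical component $K$ satisfies $x(K)-q\le\delta-2$, there is an exchange on $K$ alone with
\begin{equation}\label{eq-sigma}
\sigma=\min\{x(K),\delta-2\}.
\end{equation}

Suppose that an exchange uncolors exactly one vertex $z$, and let $\gamma\in F(z)\subseteq\cC$. We can complete the coloring by \emph{sending $z$ to $\gamma$}: if $\gamma$ is $t$-accessible, first shift along a $t$-path starting at $\gamma$, and then in either case give $z$ the color $\gamma$. This alters only colors of $\cC$. One of them grows from some size $s\le t-1$ to size $s+1$, and the other altered ones keep size $t$.

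(a) If a critical component has no semirigid guard, then the exchange in \eqref{eq-sigma} produces an $L$-coloring. Since $1\le\sigma\le\delta-2$, all altered colors now have size less than $p$. Thus $f(p)$ decreases, contrary to Lemma \ref{lem-opt}(i).

(b) If $z$ owns a component $K$ with $x(K)\ge2$, use the exchange in \eqref{eq-sigma}. If $z$ owns two components with $x=1$, exchange both, using no spare vertex. In either case $2\le\sigma\le\delta-2$, and only $z$ is uncolored. Both $\beta$ and all altered colors of $\cS$ now have size at most $p-2$. Send $z$ to a color of $F(z)$, and let $s$ be as above. If $s+1<p$, then $f(p)$ decreases, contrary to Lemma \ref{lem-opt}(i). Otherwise $s+1=p=t$. Then $f(t)$ is unchanged and $f(t-1)$ decreases by one, contrary to Lemma \ref{lem-opt}(ii).

(c) Suppose that $z$ owns $K$, that $d_\beta(z)=1$, and that $\beta\in L(z)$. Exchange $K$ with no spare vertex, so that $\sigma=1$ by (b). Choose $\gamma\in F(z)$. If $p>t$ or $|V_\gamma|\le t-2$, send $z$ to $\gamma$. Then $s+1<p$, so $f(p)$ decreases, contrary to Lemma \ref{lem-opt}(i).

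Hence $p=t$, and $\gamma$ has size $t-1$ or is $t$-accessible. Give $z$ the color $\beta$. This is proper, because the only neighbor of $z$ in $V_\beta$ was in $Y_K$. Now $\beta$ again has size $t$, and $f(t)$ and $f(t-1)$ have their original values. All original $t$-paths survive, since they lie in $\cC$. In addition, $\beta$ has become $t$-accessible, since $z$ is movable to $\gamma$. This contradicts Lemma \ref{lem-opt}(iii).
\end{proof}

Let $h$ be the number of heavy components and $\rho$ the number of owned components. By Claim \ref{cl-crit}(b), $\rho\le m$. Call a component $K$ \emph{negative} if $x(K)<0$ and $K$ is not a spare vertex. Let $\nu$ be the sum of $-x(K)$ over all negative components. Finally, define
\begin{align*}
N(\beta,\alpha)&=|\{y\in V_\beta:\alpha\in L(y)\}|,\\
M(\beta,\alpha)&=|\{y\in V_\beta:\alpha\in L(y)\text{ and }d_\alpha(y)\ge2\}|,\\
\eta(\beta,\alpha)&=\begin{cases}1&\text{if }N(\beta,\alpha)+|V_\alpha|\ge|V_\beta|-1,\\0&\text{otherwise.}\end{cases}
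\end{align*}

\begin{claim}\label{cl-heavy}
$h\le\eta(\beta,\alpha)+(\nu+m-\rho)/10$.
\end{claim}

\begin{proof}
As $\nu+m-\rho\ge0$, we may assume $h\ge1$. By Claim \ref{cl-def}, a heavy component $K$ has $N(K)=|Y_K|\ge\delta-1$, so $\eta(\beta,\alpha)=1$. We may therefore assume $h\ge2$. The sum of $x(K)$ over all components of $H$ is $p-|R|=\delta+m$. Heavy components are not owned, so
\[
\delta+m\ge h(\delta-1+q)+\rho-q-\nu .
\]
Since $\delta\ge12$, this yields $\nu+m-\rho\ge(h-1)(\delta-1)-1\ge10(h-1)$.
\end{proof}

\begin{claim}\label{cl-pair}
We have
\begin{align}
N(\beta,\alpha)&\le\sum_{z\in V_\alpha}w_\beta(z)+\eta(\beta,\alpha),\label{eq-pair1}\\
N(\beta,\alpha)&\le\sum_{z\in R}w_\beta(z)+m+M(\beta,\alpha)+\eta(\beta,\alpha).\label{eq-pair2}
\end{align}
\end{claim}

\begin{proof}
Let $\ell$ be the number of deficient components that are neither heavy nor owned. Every vertex of $R$ that is not spare has weight at least $1$. Hence each negative component satisfies $w(K)-N(K)\ge-x(K)$. Summing over all components and using Claims \ref{cl-def} and \ref{cl-heavy}, we get
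\begin{align}
N(\beta,\alpha)&\le\sum_{z\in R}w_\beta(z)-\nu+h+\rho+\ell\notag\\
&\le\sum_{z\in R}w_\beta(z)+\eta(\beta,\alpha)+\frac{m-\rho}{10}+\rho+\ell.\label{eq-common}
\end{align}

To prove \eqref{eq-pair1}, let each of the $\rho+\ell$ deficient components that are not heavy send charge to its guards, as follows.
\begin{itemize}
\item A component with $\mu(K)\ge4$ sends $1/(4j(z))$ to each loose guard $z$.
\item An owned component sends $1$ to its owner.
\item Every other critical component sends $1/2$ to each semirigid guard.
\end{itemize}
By Claim \ref{cl-crit}(a), each of these components sends at least $1$. A vertex $z$ guards at most $d=d_\beta(z)$ components. Thus a loose vertex receives at most $w'_\beta(z)$. A semirigid vertex that owns no component receives at most $d/2\le w'_\beta(z)$. An owner receives at most $(d+1)/2$ by Claim \ref{cl-crit}(b), and this is at most $w'_\beta(z)$ by Claim \ref{cl-crit}(c). Therefore
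\[
\rho+\ell\le\sum_{z\in V_\alpha\setminus R}w'_\beta(z),
\]
and \eqref{eq-pair1} follows from \eqref{eq-common}.

To prove \eqref{eq-pair2}, note that a component $K$ counted by $\ell$ has at least two guards. Take $y\in Y_K$ adjacent to a guard. If $V(K)=\{y\}$, then $y$ is adjacent to two guards. Otherwise $y$ also has a neighbor in $Z_K$. In both cases $d_\alpha(y)\ge2$, and $\alpha\in L(y)$ by Claim \ref{cl-def}. Hence $\ell\le M(\beta,\alpha)$. Also $(m-\rho)/10+\rho\le m$, so \eqref{eq-pair2} follows from \eqref{eq-common}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For $\beta\in\cB$, let $N_\beta$, $M_\beta$, and $\eta_\beta$ be the sums of $N(\beta,\alpha)$, $M(\beta,\alpha)$, and $\eta(\beta,\alpha)$ over all $\alpha\in\cS$. Every list contains at least $k-g$ colors of $\cS$. This and the definition of $\eta$ give
\begin{equation}\label{eq-N}
N_\beta\ge(k-g)|V_\beta|\qquad\text{and}\qquad\eta_\beta\,(|V_\beta|-1)\le N_\beta+|S|.
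\end{equation}

Suppose that $g\le\frac{11}{10}f(t+1)$. Then $c\le b/10$ by \eqref{eq-basic}. Sum \eqref{eq-pair1} over all $\beta\in\cB$ and $\alpha\in\cS$, and apply Claim \ref{cl-weight}. This gives $\sum_{\beta\in\cB}(N_\beta-\eta_\beta)\le b|S|$. So some $\beta\in\cB$, of size $p$ say, satisfies
\[
N_\beta\le|S|+\eta_\beta.
\]
By \eqref{eq-N}, we have $\eta_\beta(p-2)\le2|S|\le2n$. Since $p-2>n/k$, it follows that $\eta_\beta\le2k$. Using \eqref{eq-basic} and \eqref{eq-N}, we obtain
\[
t(k-g)\le N_\beta\le n-g(t-11)+2k.
\]
Thus $tk\le n+11g+2k<n+13k$, contrary to the choice of $t$. This proves the first inequality.

For the second inequality we may assume $g<k/2$. A vertex $y\in B$ has a neighbor of each color in $L(y)\cap\cS$, since otherwise recoloring $y$ would contradict Lemma \ref{lem-opt}(i). There are at least $|L(y)|-g$ such colors, and $\deg(y)\le|L(y)|$. So at most $g$ of them appear on two or more neighbors of $y$. Hence $M_\beta\le g|V_\beta|$ for every $\beta\in\cB$.

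Now sum \eqref{eq-pair2} over all $\beta\in\cB$ and $\alpha\in\cS$. Each rigid vertex contributes at most $b$ by Claim \ref{cl-weight}, and each other vertex of $S$ contributes exactly $b$ through the term $m$. So some $\beta\in\cB$, of size $p$ say, satisfies
\[
N_\beta\le|S|+gp+\eta_\beta.
\]
By \eqref{eq-N}, we have $\eta_\beta(p-2)\le2n+gp$, and so $\eta_\beta\le2k+2g$. Consequently,
\[
t(k-2g)\le p(k-2g)\le N_\beta-gp\le n-g(t-11)+2k+2g.
\]
Rearranging gives $gt\ge tk-n-13g-2k\ge16k-15k=k$, as required.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm-general}]
Let $t_0$ be the least even integer with $t_0\ge n/k+16$. For $i\ge0$, put $t_i=t_0+12i$ and $f_i=f(t_i-11)$. Then $f_{i+1}=f(t_i+1)$, and $f_0<k$ because $t_0-11>n/k$. We have $f_{i+1}\le\frac{10}{11}f_i$: this is trivial if $f_{i+1}=0$, and otherwise follows from Proposition \ref{prop}. Hence
\begin{equation}\label{eq-decay}
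f_i<(10/11)^i\,k\qquad\text{for all }i\ge0.
\end{equation}
Since $t_i-11<n/k+7+12i$, this proves (a).

For (b), take $i=\lceil\log_{1.1}r\rceil+80$. Since $1.1^{80}>2000$ and $12/\ln1.1<126$, we have
\[
1.1^i>2000r\qquad\text{and}\qquad t_i<\frac nk+126\ln r+990.
\]
It suffices to show that $f(t_i+1)=0$. Otherwise, Proposition \ref{prop} gives $f_i\ge\max\{1,k/t_i\}$, and \eqref{eq-decay} yields
\[
2000r<1.1^i<\min\{k,t_i\}.
\]
This is impossible if $r=k$. It is also impossible if $r=\lceil n/k\rceil$, because then $t_i<r+126r+990r<2000r$.
\end{proof}

\section{Concluding Remarks}

Combining Theorem \ref{thm-general} with Lemma \ref{lem-ert} gives an equitable version of the degree-choosability theorem. The class sizes are governed by the minimum degree, and there is no bound on the maximum degree.

\begin{cor}
Let $G$ be an $n$-vertex graph with minimum degree $k\ge1$, no component of which is a Gallai tree. If $|L(v)|\ge\deg(v)$ for all $v$, then $G$ has an $L$-coloring that uses each color at most $n/k+126\ln\min\{k,\lceil n/k\rceil\}+990$ times.
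\end{cor}

Theorem \ref{thm-main} also applies to the sparse classes studied in \cite{LZ}. If every subgraph $H$ of $G$ has at most $m_1|V(H)|$ edges, then $G$ contains no $K_{k+1}$ with $k>2m_1$. So the theorem covers such graphs for all lists of size $k\ge\max\{3,\Delta(G)\}$ with $k>2m_1$.

We have not optimized the constants. Some additive term is needed in Theorem \ref{thm-main}, because the theorem includes $K_{k,k}$ with $k$ odd. The logarithm comes from the semirigid vertices. Claim \ref{cl-weight} bounds their total weight only when $\cC$ is small compared with $\cB$, so each application of Proposition \ref{prop} gains only a constant factor. Replacing the logarithm by an absolute constant would be a natural next step toward Conjecture \ref{conj}.

\end{document}
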